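# The antipode forces exactly half of the weak bialgebra axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nill proved that a finite-dimensional prebialgebra with antipode is a weak Hopf algebra if and only if three conditions hold together: its two base algebras commute, the antipode is anti-multiplicative, and the antipode is anti-comultiplicative. We show that any one of the three suffices, in any dimension. A single antipode equation already implies two of the four weak unit and counit axioms. In finite dimension it also implies that an antipode exists. The other two axioms do not follow: we construct counterexamples over every field and show that their least dimension is 8. This determines exactly which subsets of the seven Böhm–Nill–Szlachányi axioms define weak Hopf algebras.

## 1. Introduction

Let $k$ be a field. A *prebialgebra* is a unital $k$-algebra $A$ with a counital coalgebra structure $(\Delta,\varepsilon)$ such that $\Delta(ab)=\Delta(a)\Delta(b)$. This is the terminology of [BCJ]; Nill [N] calls it a weak bialgebra. The dimension is arbitrary unless stated otherwise.

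Write $\Delta(a)=a_1\otimes a_2$ and $e=\Delta(1)=1_1\otimes 1_2=1_{1'}\otimes1_{2'}$. Put
$$t(a)=\varepsilon(1_1a)1_2,\qquad s(a)=1_1\varepsilon(a1_2),\qquad L=t(A),\qquad R=s(A).$$
Convolution is $(f*g)(a)=f(a_1)g(a_2)$. The remaining seven axioms of a weak Hopf algebra [BNS], for a linear map $S:A\to A$, are:

$$
\begin{aligned}
&\text{(lm)}\ \ \varepsilon(abc)=\varepsilon(ab_1)\varepsilon(b_2c), &&\text{(lc)}\ \ \Delta^2(1)=(e\otimes1)(1\otimes e),\\
&\text{(rm)}\ \ \varepsilon(abc)=\varepsilon(ab_2)\varepsilon(b_1c), &&\text{(rc)}\ \ \Delta^2(1)=(1\otimes e)(e\otimes 1),
\end{aligned}
$$
$$\text{(S1)}\ \ \mathrm{id}*S=t,\qquad \text{(S2)}\ \ S*\mathrm{id}=s,\qquad \text{(S3)}\ \ S*\mathrm{id}*S=S.$$

An *antipode* on a prebialgebra is a map satisfying (S1)–(S3). A *weak bialgebra* is a prebialgebra satisfying the first four axioms. A *weak Hopf algebra* is a weak bialgebra that has an antipode.

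### Previous results

Nill's main theorem [N, Theorem 8.6 and Proposition 8.3] concerns a finite-dimensional prebialgebra with antipode $S$. It is a weak Hopf algebra if and only if the two tensor legs of $e$ commute with each other, $S$ is anti-multiplicative, **and** $S$ is anti-comultiplicative. Nill also shows that either of the following suffices:

- (lc), (rc) and anti-multiplicativity;
- (lm), (rm) and anti-comultiplicativity.

Böhm, Caenepeel and Janssen [BCJ] extended Nill's analysis of the first four axioms to infinite dimension.

The strongest later redundancy result I know is due to Van Daele and Wang [VW, Proposition 2.10 and Remark 4.14], who work over $\mathbb C$. Given an antipode and **both** unit axioms (lc) and (rc), one counit axiom is automatic, and so is the other if the antipode is bijective. After their Assumption 1.10 they ask whether the unit axioms might themselves be automatic in their setting.

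### New results

**Theorem A.** *Let $A$ be a prebialgebra in which (S1) or (S2) has a solution.*

1. *$A$ satisfies (rm) and (rc).*
2. *If $A$ is finite-dimensional, then $A$ has an antipode.*

**Theorem B.** *Let $A$ be a prebialgebra of any dimension with antipode $S$. Each one of the following is equivalent to $A$ being a weak Hopf algebra:*

1. *$[L,R]=0$;*
2. *$S$ is anti-multiplicative;*
3. *$S$ is anti-comultiplicative;*
4. *(lm);*
5. *(lc);*
6. *$\varepsilon(lr)=\varepsilon(rl)$ for all $l\in L$, $r\in R$;*
7. *$\varepsilon(ab)=\varepsilon(a1_1)\varepsilon(1_2b)$ for all $a,b\in A$.*

Here $L$ and $R$ are the spans of the two legs of $e$ (see §2). So conditions 1–3 are exactly Nill's three hypotheses, and condition 6 is a finite set of scalar equations.

The next theorem shows that one such condition is needed.

**Theorem C.** *Let $k$ be any field.*

1. *Let $D$ be an algebra of dimension $n\ge2$ with a basis of invertible elements. The algebra $M_n(D)$ carries a cosemisimple prebialgebra structure which has an antipode but is not a weak Hopf algebra. The antipode is bijective when the basis is a group. It is not bijective when $D$ is not a Frobenius algebra.*
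2. *The least dimension of a prebialgebra with antipode that is not a weak Hopf algebra is $8$.*

Call a subset of the seven axioms *sufficient* if every prebialgebra satisfying it, for some linear map $S$, is a weak Hopf algebra. The given $S$ need not itself be the antipode.

**Corollary D.**

1. *For finite-dimensional prebialgebras, a subset is sufficient if and only if it contains at least one of (S1), (S2) and at least one of (lm), (lc).*
2. *For arbitrary prebialgebras, a subset is sufficient if and only if it contains both (S1), (S2) and at least one of (lm), (lc).*
3. *A finite-dimensional complex prebialgebra which is a $*$-algebra, with $\Delta$ a $*$-homomorphism, is a weak Hopf algebra if and only if (S1) has a solution.*

Thus in finite dimension two of the seven axioms suffice, and in the involutive case one does.

## 2. One antipode equation implies (rm) and (rc)

In every prebialgebra $t(1)=s(1)=1$ and $\varepsilon t=\varepsilon s=\varepsilon$. From $e\Delta(a)=\Delta(a)=\Delta(a)e$ we get
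$$t(a_1b)a_2=\varepsilon(a_1b)a_2,\qquad a_1s(ba_2)=a_1\varepsilon(ba_2).\tag{1}$$
In particular $t*\mathrm{id}=\mathrm{id}=\mathrm{id}*s$. Hence, if $S$ satisfies (S1) and (S2), then $S*\mathrm{id}*S$ is an antipode [N, Lemma 7.3].

Passing to $A^{\mathrm{op,cop}}$ interchanges $s$ with $t$ and (S1) with (S2). It preserves each of the other five axioms. We call this the *mirror symmetry*.

The next lemma is known ([N, §2], [BCJ, Lemma 1.2]). We include its short proof.

**Lemma 2.1.** *Axiom (rc) implies*
$$a_1\otimes t(a_2)=1_1a\otimes1_2,\qquad s(a_1)\otimes a_2=1_1\otimes a1_2.\tag{2}$$
*Axiom (rm) is equivalent to each of*
$$a\,t(b)=\varepsilon(a_1b)a_2,\qquad s(a)b=b_1\varepsilon(ab_2).\tag{3}$$

*Proof.* By mirror symmetry it suffices to treat the first identity in each line. Under (rc),
$$(1\otimes e)(\Delta(a)\otimes1)=\Delta^2(1)(\Delta(a)\otimes 1)=\Delta(1_1a)\otimes1_2.$$
Applying $\varepsilon$ to the middle factor gives (2).

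Under (rm),
$$a\,t(b)=\varepsilon(1_1b)\,\varepsilon(a_11_2)\,a_21_3=\varepsilon(a_11_1b)\,a_21_2=\varepsilon(a_1b)a_2 .$$
Conversely, (3) gives $\varepsilon(a\,t(b))=\varepsilon(ab)$. Therefore $\varepsilon(abc)=\varepsilon(ab\,t(c))=\varepsilon(ab_2)\varepsilon(b_1c)$. ∎

**Proof of Theorem A(1).** By mirror symmetry assume (S1). In any prebialgebra,
$$\Delta(t(a_1))(a_2\otimes1)=\varepsilon(1_1a_1)\,1_2a_2\otimes1_3=e(a\otimes1).$$
Substituting $t=\mathrm{id}*S$ gives
$$e(a\otimes1)=\Delta(a_1)U(a_2),\qquad\text{where } U(a)=\Delta(S(a_1))(a_2\otimes1).$$
Apply this with $a$ equal to the second leg of $e$:
$$(1\otimes e)(e\otimes1)=1_1\otimes\Delta(1_2)U(1_3)=\Delta^2(1_1)\,\bigl(1\otimes U(1_2)\bigr).$$
Now multiply on the left by $\Delta^2(1)$. The right side is unchanged, because $\Delta^2$ is multiplicative. The left side becomes $\Delta^2(1)$, because
$$\Delta^2(1)(1\otimes e)=\Delta^2(1)=\Delta^2(1)(e\otimes1).$$
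This proves (rc).

Using (S1) and then (2), we obtain
$$
\begin{aligned}
a\,t(b)&=ab_1S(b_2)=\varepsilon(a_1b_1)\,a_2b_2S(b_3)=\varepsilon(a_1b_1)\,a_2\,t(b_2)\\
&=\varepsilon(a_11_1b)\,a_21_2=\varepsilon(a_1b)a_2 .
\end{aligned}
$$
By Lemma 2.1 this proves (rm). ∎

### Standard consequences of (rm) and (rc)

Assume (rm) and (rc). From now on $l,l'$ denote elements of $L$, and $r$ denotes an element of $R$. Applying $\varepsilon$ to (3) and using the definitions of $t$ and $s$ gives
$$\varepsilon(a\,t(b))=\varepsilon(ab)=\varepsilon(s(a)b),\qquad t(a\,t(b))=t(ab),\qquad s(s(a)b)=s(ab).\tag{4}$$
In particular $t(l)=l$ and $s(r)=r$.

By (3), $\Delta(t(b))=\varepsilon(1_1b)1_2\otimes1_3=1_1t(b)\otimes1_2$. With its mirror image this gives
$$\Delta(l)=1_1l\otimes1_2,\qquad \Delta(r)=1_1\otimes r1_2,\qquad \Delta(ra)=a_1\otimes ra_2.\tag{5}$$
Then $t(la)=\varepsilon(l_1a)l_2$, so (3) and mirror symmetry give
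$$t(la)=l\,t(a),\qquad s(ar)=s(a)r.\tag{6}$$
Thus $L$ and $R$ are unital subalgebras. Finally, (2) with $a=1$, together with $t(l)=l$ and $s(r)=r$, gives
$$e\in R\otimes L,\qquad l=\varepsilon(1_1l)1_2,\qquad r=1_1\varepsilon(r1_2).\tag{7}$$
So $R$ and $L$ are the spans of the left and right legs of $e$. They have the same finite dimension, and $(r,l)\mapsto\varepsilon(rl)$ is a perfect pairing. We always take $1_1\in R$ and $1_2\in L$ when writing $e=1_1\otimes1_2$.

## 3. Proof of Theorem B

**Proposition 3.1.** *In a prebialgebra satisfying (rm) and (rc), the following are equivalent:*

- (a) *(lm);*
- (b) *(lc);*
- (c) $[L,R]=0$;
- (d) $\varepsilon(lr)=\varepsilon(rl)$ *for all* $l,r$;
- (e) $\varepsilon(ab)=\varepsilon(a1_1)\varepsilon(1_2b)$ *for all* $a,b$;
- (f) $t(rl)=l\,t(r)$ *for all* $l,r$.

In finite dimension, the equivalence of (a), (b) and (c) is contained in [N, §3].

*Proof.* **(b)⇔(c).** Write $e=\sum r_i\otimes l_i$ with bases $(r_i)$ of $R$ and $(l_i)$ of $L$. Given (rc), axiom (lc) says that $\sum_{i,j} r_i\otimes[l_i,r_j]\otimes l_j=0$.

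**(a)⇒(e).** Set the middle argument of (lm) equal to $1$.

**(e)⇒(d).** Put $\tau(a)=\varepsilon(a1_1)1_2\in L$. Condition (e) says $\varepsilon(ab)=\varepsilon(\tau(a)b)$, so $s=s\tau$. Hence $s|_L:L\to R$ is surjective, and so it is injective by dimension. It follows that $\tau(l)=l$. Therefore
$$\varepsilon(rl)=\varepsilon(r\tau(l))=\varepsilon(l1_1)\varepsilon(r1_2)=\varepsilon(lr).$$

**(d)⇒(f).** By (7), (d) and (4),
$$l=\varepsilon(l1_1)1_2=\varepsilon(l\,t(1_1))1_2 .$$
So the form $(l',l)\mapsto\varepsilon(l'l)$ on the finite-dimensional algebra $L$ is nondegenerate. The usual Casimir identity follows:
$$l\,t(1_1)\otimes1_2=t(1_1)\otimes1_2l.\tag{8}$$
Indeed, $\varepsilon(l'\,\cdot\,)\otimes\mathrm{id}$ sends both sides to $l'l$.

Using $\Delta(l)=\Delta(l)e$, (4), (5) and (8), we get
$$
\begin{aligned}
t(1_1l)\otimes1_2&=t\bigl(1_1l\,t(1_{1'})\bigr)\otimes1_21_{2'}
=t\bigl(1_1t(1_{1'})\bigr)\otimes1_21_{2'}l\\
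&=t(1_1)\otimes1_2l=l\,t(1_1)\otimes1_2 .
\end{aligned}
$$
Applying $\mathrm{id}\otimes\varepsilon(r\,\cdot\,)$ and using (7) gives (f).

**(f)⇒(c).** By (3), (1) and (5),
$$rl=t(r_1l)r_2=t(1_1l)\,r1_2=l\,t(1_1)\,r1_2=l\,t(r_1)r_2=lr .$$

**(c)⇒(a).** Condition (c) implies (d), so (8) holds. Applying $\mathrm{id}\otimes\varepsilon$ to (8) gives $l=t(1_1)\varepsilon(1_2l)$, so $L=t(R)$.

Given $c\in A$, choose $r$ with $t(r)=t(c)$. By (4), $\varepsilon(xc)=\varepsilon(xr)$ for all $x\in A$. By (c) and (5), $\Delta(br)=b_1\otimes b_2r$. Hence
$$\varepsilon(ab_1)\varepsilon(b_2c)=\varepsilon(ab_1)\varepsilon(b_2r)=\varepsilon(abr)=\varepsilon(abc).\qquad ∎$$

**Proposition 3.2.** *If (S1) has a solution $S$ that is anti-multiplicative or anti-comultiplicative, then $A$ is a weak bialgebra.*

*Proof.* By Theorem A(1), Proposition 3.1 applies.

Suppose $S$ is anti-multiplicative. By (5), $\Delta(rl)=1_1l\otimes r1_2$. So
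$$t(rl)=1_1l\,S(r1_2)=1_1l\,S(1_2)S(r)=t(l)S(r)=l\,S(r).$$
Taking $l=1$ gives $S(r)=t(r)$. Thus (f) holds.

Suppose $S$ is anti-comultiplicative. By (3),
$$t(a)t(b)=a_1S(a_2)t(b)=a_1S(a_2)\,\varepsilon(S(a_3)b)=t(a_1)\,\varepsilon(S(a_2)b).$$
Applying $\varepsilon$ gives $\varepsilon(t(a)b)=\varepsilon(S(a)b)$. Now put $a=1$ in the displayed identity. Since $1_2\in L$, it becomes $t(b)=t(1_1)\varepsilon(1_2b)$. Applying $\varepsilon(a\,\cdot\,)$ and using (4) gives (e). ∎

**Proof of Theorem B.** By Theorem A(1) and Proposition 3.1, each of conditions 1 and 4–7 is equivalent to $A$ being a weak Hopf algebra. Conditions 2 and 3 are each sufficient by Proposition 3.2.

Their necessity is the standard fact that the antipode of a weak Hopf algebra is anti-multiplicative and anti-comultiplicative [BNS, Theorem 2.10]. That part of the proof in [BNS] is an equational computation and its formal dual, so it holds in any dimension. ∎

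## 4. A splitting lemma

In this section $A$ is a prebialgebra in which (S1) has a solution.

An *ideal subcoalgebra* is a two-sided ideal $J$ with $\Delta(J)\subseteq J\otimes J$. Sums and intersections of ideal subcoalgebras are again ideal subcoalgebras. From $t(a)=a_1S(a_2)$ and $a=t(a_1)a_2$ we get
$$t(J)\subseteq J,\qquad J^2=J.\tag{9}$$
Call a two-sided ideal $I$ of $R$ *stable* if $\Delta(I)\subseteq I\otimes A$ and $s(IA)\subseteq I$.

**Lemma 4.1.**

1. *If $I$ is stable, then $AI$ is an ideal subcoalgebra and $s(AI)=I$.*
2. *If $J$ is an ideal subcoalgebra, then $J^\circ=\{r\in R: rJ=0\}$ is stable and $A=J\oplus AJ^\circ$.*
3. *For every stable $I$ there is a stable $I'$ with $R=I\oplus I'$.*

*Proof.* 1. For $r\in I$, (3) and (1) give $ra=a_1\varepsilon(ra_2)=a_1s(ra_2)\in AI$. So $AI$ is a two-sided ideal. Moreover,
$$\Delta(r)=1_1\otimes r1_2\in(I\otimes A)\cap(A\otimes AI)=I\otimes AI .$$
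Hence $AI$ is a subcoalgebra. By (6), $s(AI)=RI=I$.

2. The set $J^\circ$ is an ideal of $R$. Since $rj=j_1\varepsilon(rj_2)$ for $j\in J$, we have
$$J^\circ=\{r\in R:\varepsilon(rJ)=0\}.$$
Let $r\in J^\circ$ and $j\in J$. Then $\varepsilon(s(ra)j)=\varepsilon(raj)=0$, so $s(ra)\in J^\circ$. Also $\Delta(r)\in R\otimes A$, and $\varepsilon(r_1j)r_2=r\,t(j)=0$ by (9). So $\Delta(r)\in J^\circ\otimes A$. Thus $J^\circ$ is stable.

The ideal subcoalgebra $J\cap AJ^\circ$ has square zero, so it vanishes by (9). Apply this conclusion to $K=J+AJ^\circ$ to get $K\cap AK^\circ=0$. Since $K^\circ\subseteq J^\circ\subseteq K$, we obtain $K^\circ=0$.

By (4), this says that no nonzero element of $R$ is orthogonal to $t(K)$ under the perfect pairing of $R$ with $L$. So $1\in L=t(K)\subseteq K$, and $K=A$.

3. Take $I'=(AI)^\circ$. Then $A=AI\oplus AI'$, so $I\cap I'=0$. Applying $s$ gives $R=I+I'$. ∎

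## 5. Proof of Theorem A(2)

Let $A$ be finite-dimensional. By mirror symmetry assume that $S$ satisfies (S1). We construct two exact functors $F,G$ on finite-dimensional left $R$-modules and a surjection $GF(P)\to FG(P)$. A trace argument will show that it is bijective, and this yields (S2).

**Step 1: the functors.** For a left $R$-module $P$, define operators on $P\otimes A$ and $A\otimes P$ by
$$E_P(p\otimes b)=1_1p\otimes1_2b,\qquad \hat E_P(a\otimes p)=a_1\otimes s(a_2)p .$$
Let $R$ act on both spaces by left multiplication on the factor $A$.

The operator $E_P$ is idempotent. Its image is an $R$-submodule, because $(1\otimes r)e=\Delta(r)=e\Delta(r)$.

By (5), (6) and $\mathrm{id}*s=\mathrm{id}$,
$$\hat E_P\bigl(r\,\hat E_P(a\otimes p)\bigr)=a_1\otimes s(ra_2)s(a_3)p=a_1\otimes s(ra_2)p=\hat E_P(ra\otimes p).$$
So $\hat E_P$ is idempotent and its kernel is an $R$-submodule. Set
$$F(P)=\operatorname{im}E_P,\qquad G(P)=(A\otimes P)/\ker\hat E_P .$$
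As functors to vector spaces, both are direct summands of $P\mapsto P\otimes A$. Hence both are exact.

**Step 2: a surjection $\beta_P:GF(P)\to FG(P)$.** On $\Omega=A\otimes P\otimes A$ put $E=\mathrm{id}\otimes E_P$ and $\hat E=\hat E_P\otimes\mathrm{id}$. For a linear map $f:A\to A$ put
$$T_f(a\otimes p\otimes b)=a_1\otimes p\otimes f(a_2)b,\qquad T=T_{\mathrm{id}}.$$
Then $T_fT_g=T_{f*g}$, so
$$TT_s=T=T_tT,\qquad TT_S=T_t .$$
In particular $T\Omega=T_t\Omega$. The second identity in (2) gives
$$TE=\hat ET.\tag{10}$$

Let $\pi:\Omega\to\Omega/\ker\hat E=G(P)\otimes A$ be the quotient map. By the definitions and the first identity in (2),
$$GF(P)=E\Omega/(E\Omega\cap\ker T_s),\qquad FG(P)=\pi(T_t\Omega).$$
The map $\pi T$ vanishes on $\ker T_s$. Since $\pi\hat E=\pi$, (10) gives
$$\pi T(E\Omega)=\pi(T\Omega)=FG(P).$$
So $\pi T$ induces a surjection $\beta_P:GF(P)\to FG(P)$. It is $R$-linear because $\Delta(ra)=a_1\otimes ra_2$.

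**Step 3: a directed graph.** Let $P_1,\dots,P_m$ be the simple $R$-modules. Let $M_{ij}$ and $N_{ij}$ be the composition multiplicities of $P_i$ in $F(P_j)$ and $G(P_j)$. Put $Y=M+N$, and draw an arrow $j\to i$ when $Y_{ij}>0$.

*Claim. If no arrow leaves a set $\Sigma$ of vertices, then no arrow enters it.*

Let $\mathcal S$ be the class of finite-dimensional modules whose composition factors all lie in $\Sigma$. By exactness, $F$ and $G$ preserve $\mathcal S$. Let $I$ be the intersection of the annihilators of the modules in $\mathcal S$. Then $R/I$ embeds in a finite direct sum of such modules. So $\mathcal S$ consists exactly of the finite-dimensional modules killed by $I$.

Let $r\in I$. Since $r$ kills $E_{R/I}(\bar1\otimes1)\in F(R/I)$, we have $\Delta(r)=1_1\otimes r1_2\in I\otimes A$. Since $r$ kills $G(R/I)$, we have $a_1\otimes s(ra_2)\in A\otimes I$, and hence $s(ra)\in I$. So $I$ is stable.

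By Lemma 4.1, $R=I\oplus I'$ with $I'$ stable. The simple modules outside $\Sigma$ are those killed by $I'$. Let $P$ be one of them, and let $r\in I'$. By stability,
$$r\,E_P(p\otimes b)=\Delta(r)(p\otimes b)=0,\qquad \hat E_P(ra\otimes p)=a_1\otimes s(ra_2)p=0 .$$
So $I'$ kills $F(P)$ and $G(P)$. This proves the claim.

Apply the claim to the set of vertices reachable from $i$. It follows that if there is a path from $j$ to $i$, then there is a path from $i$ to $j$.

**Step 4: $\beta_P$ is bijective.** We use a trace argument of a kind familiar from the theory of positive commutators (compare [BDFRZ]).

By exactness and Step 2, the matrix $Z=NM-MN$ has nonnegative entries. Since $Z=NY-YN$, we have $\operatorname{tr}(ZY^h)=0$ for all $h\ge0$.

Suppose $Z_{ij}>0$. Then $(NM)_{ij}>0$, so there is a path from $j$ to $i$. By Step 3, $(Y^h)_{ji}>0$ for some $h\ge 0$. But then
$$\operatorname{tr}(ZY^h)\ge Z_{ij}(Y^h)_{ji}>0,$$
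a contradiction. So $Z=0$. Hence $GF(P)$ and $FG(P)$ have the same length for every $P$, and $\beta_P$ is bijective.

**Step 5: the antipode.** Take $P=R$ and $a\in A$. Put
$$\omega=E(\mathrm{id}-T_ST)(a\otimes1\otimes1)=E\bigl(a\otimes1\otimes1-a_1\otimes1\otimes S(a_2)a_3\bigr).$$
By (10) and $TT_ST=T$ we have $T\omega=0$. Since $\beta_R$ is injective, $T_s\omega=0$.

The map $\varepsilon\otimes\varepsilon\otimes\mathrm{id}$ sends $T_sE(x\otimes1\otimes y)$ to $s(x)y$. Applying it to $T_s\omega=0$ gives
$$s(a)=s(a_1)S(a_2)a_3 .$$
Thus $S'=s*S$ satisfies (S2). It also satisfies (S1), because $\mathrm{id}*s=\mathrm{id}$. Hence $S'*\mathrm{id}*S'$ is an antipode. ∎

## 6. Proof of Theorem C

### The examples

Let $g_1,\dots,g_n$ be a basis of $D$ consisting of invertible elements, with dual basis $g^1,\dots,g^n$. Let $A=M_n(D)$, with matrix units $E_{ij}$. For $d\in D$ define
$$
\begin{aligned}
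\Delta(dE_{ij})&=\sum_m dE_{mj}\otimes g_mg_j^{-1}E_{ij},\\
\varepsilon(dE_{ij})&=g^i(dg_j),\\
S(dE_{ij})&=\sum_q g^i(dg_q)\,g_jg_i^{-1}E_{qi}.
\end{aligned}
$$

*Coalgebra structure.* The elements $c^j_{pq}=g_pg_j^{-1}E_{qj}$ form a basis of $A$. They satisfy
$$\Delta(c^j_{pq})=\sum_m c^j_{pm}\otimes c^j_{mq},\qquad \varepsilon(c^j_{pq})=\delta_{pq}.$$
So $A$ is a direct sum of $n$ matrix coalgebras.

*Multiplicativity.* We have
$$
\begin{aligned}
\Delta(dE_{ij})\Delta(d'E_{pq})&=\sum_{m,m'}dd'E_{mj}E_{m'q}\otimes g_mg_j^{-1}g_{m'}g_q^{-1}E_{ij}E_{pq}\\
&=\delta_{jp}\sum_m dd'E_{mq}\otimes g_mg_q^{-1}E_{iq}=\Delta(dE_{ij}\,d'E_{pq}).
\end{aligned}
$$

*The maps $t$ and $s$.* From $e=\sum_{m,p}E_{mp}\otimes g_mg_p^{-1}E_{pp}$ we get
$$t(dE_{ij})=\sum_m g^m(dg_j)\,g_mg_i^{-1}E_{ii}=dg_jg_i^{-1}E_{ii},\qquad s(dE_{ij})=\sum_m g^i(dg_m)E_{mj}.$$

*The antipode axioms.* For $a=dE_{ij}$,
$$
\begin{aligned}
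a_1S(a_2)&=\sum_{m,q}g^i(g_mg_j^{-1}g_q)\,dg_jg_i^{-1}E_{mj}E_{qi}=\sum_m g^i(g_m)\,dg_jg_i^{-1}E_{mi}=t(a),\\
S(a_1)a_2&=\sum_{m,q}g^m(dg_q)\,E_{qm}E_{ij}=s(a),\\
S(a_1)t(a_2)&=\sum_{m,q}g^m(dg_q)\,g_jg_i^{-1}E_{qm}E_{ii}=S(a).
\end{aligned}
$$
So $S$ is an antipode.

*Failure of the weak Hopf axioms.* The elements $E_{11}=t(E_{11})\in L$ and $E_{12}=s(E_{12})\in R$ do not commute. By Theorem B, $A$ is not a weak Hopf algebra, and all seven conditions of that theorem fail.

*Bijectivity.* The space $A$ is the direct sum of the $n$-dimensional subspaces $\operatorname{span}_q\{g_jg_i^{-1}E_{qi}\}$, indexed by $(i,j)$. The map $S$ sends $DE_{ij}$ into the subspace indexed by $(i,j)$. So $S$ is bijective if and only if every form $(d,d')\mapsto g^i(dd')$ is nondegenerate. This holds when the basis is a group, and fails when $D$ is not Frobenius. This proves Theorem C(1).

For $D=k[\mathbb Z/2]$ we get an example of dimension $8$ with bijective antipode. It is also semisimple if $\operatorname{char}k\ne2$. For $D=k[x,y]/(x,y)^2$ with basis $1,1+x,1+y$, we get an example of dimension $27$ whose antipode is not bijective.

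**Remark (the question of Van Daele and Wang).** By (2), every prebialgebra with antipode satisfies
$$e(a\otimes b)=\Delta(a_1)(1\otimes S(a_2)b),\qquad (a\otimes b)e=(aS(b_1)\otimes1)\Delta(b_2).$$
So it satisfies the range conditions $\Delta(A)(1\otimes A)=e(A\otimes A)$ and $(A\otimes1)\Delta(A)=(A\otimes A)e$ of [VW, Assumption 1.5]. In our examples $e\otimes1$ and $1\otimes e$ do not commute. Hence [VW, Assumption 1.10] does not follow from the assumptions that precede it.

### The least dimension

**Proposition 6.1.** *Every prebialgebra with antipode is a direct sum $A=H\oplus X$ of prebialgebras with antipode, where either summand may be zero. Here $H$ is a weak Hopf algebra, and $X$ is the ideal generated by $[L,R]$.*

*Proof.* Put $\lambda=l\otimes1$ and $\rho=1\otimes r$, which commute. By (5),
$$\Delta(l)=e\lambda=e\lambda e,\qquad \Delta(r)=\rho e=e\rho e.$$
Therefore
$$[\rho,e]\,[e,\lambda]=\rho e\lambda-\rho e\lambda e-e\rho e\lambda+e\rho\lambda e=e\lambda\rho e-\rho e\lambda=\Delta([l,r]).$$
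Now $[\rho,e]\in A\otimes X$ and $[e,\lambda]\in X\otimes A$. So $X$ is an ideal subcoalgebra. By Lemma 4.1 it has a complementary ideal subcoalgebra $H$.

The decomposition is one of algebras and of coalgebras, so $t$ and $s$ restrict to the corresponding maps of the summands. The antipode $S=S*t$ preserves both summands. The base algebras of $H$ commute, since their commutators lie in $H\cap X=0$. By Theorem B, $H$ is a weak Hopf algebra. ∎

**Proof of Theorem C(2).** Suppose $A$ has an antipode, is not a weak Hopf algebra, and has dimension at most $7$. Extending scalars, we may assume that $k$ is algebraically closed. By Proposition 6.1 we may replace $A$ by $X$.

Then $A$ is generated as an ideal by commutators, so it has no one-dimensional representation. Hence $A/\operatorname{rad}A\cong M_2(k)$. Lifting matrix units gives $A\cong M_2(B)$ for some algebra $B$, and the dimension bound forces $B=k$. So $A=\operatorname{End}(V)$ with $\dim V=2$.

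Via $\Delta$, the space $e(V\otimes V)$ is a nonzero $A$-module, so it has dimension $2$ or $4$. In the second case $e=1\otimes1$ and $L=R=k$, contrary to $[L,R]\neq0$. So there are linear maps $\iota:V\to V\otimes V$ and $\mu:V\otimes V\to V$ with
$$\mu\iota=\mathrm{id},\qquad \Delta(a)=\iota a\mu .$$

Write $\varepsilon(a)=\sum_i\varphi_i(ay_i)$ with $\varphi_i\in V^*$ and $y_i\in V$. The left counit law reads
$$a=\sum_i u_i\,a\,v_i,\qquad u_i=(\varphi_i\otimes\mathrm{id})\iota,\quad v_i=\mu(y_i\otimes\,\cdot\,).$$
Since $A\otimes A^{\mathrm{op}}\cong\operatorname{End}(A)$, this forces $\sum u_i\otimes v_i=1\otimes1$. So $1$ lies in the span of the $v_i$. That is, there is $x\in V$ with $\mu(x\otimes w)=w$ for all $w\in V$. In the same way, the right counit law gives $\varphi\in V^*$ with $(\mathrm{id}\otimes\varphi)\iota=\mathrm{id}$.

By (5), $\iota l\mu=\iota\mu(l\otimes1)$. Hence
$$l\,\mu(v\otimes w)=\mu(lv\otimes w).\tag{11}$$
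Taking $v=x$ shows that $l$ is determined by $lx$. So $\dim R=\dim L\le2$.

For $w\in V$, the operator
$$\rho_w=\mu(\,\cdot\,\otimes w)=(\mathrm{id}\otimes\varphi)\,e\,(\,\cdot\,\otimes w)=1_1\varphi(1_2w)$$
lies in $R$ and satisfies $\rho_w(x)=w$. Thus $R=\{\rho_w:w\in V\}$. But (11) says that $L$ commutes with every $\rho_w$. This contradicts $[L,R]\ne0$. Together with the example of dimension $8$, this proves Theorem C(2). ∎

## 7. Proof of Corollary D

Sufficiency in parts 1 and 2 follows from Theorems A and B, together with the fact that (S1) and (S2) yield an antipode.

For necessity we use three examples.

- The examples of Theorem C are finite-dimensional and satisfy every axiom except (lm) and (lc).
- The bialgebra of the multiplicative monoid $\{0,1\}$ has no antipode. With $S=0$ it satisfies every axiom except (S1) and (S2).
- Green, Nichols and Taft [GNT] constructed an infinite-dimensional bialgebra which has a map $S$ with $S(a_1)a_2=\varepsilon(a)1$ but is not a Hopf algebra. It satisfies every axiom except (S1). Its mirror image satisfies every axiom except (S2).

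For part 3, suppose (S1) has a solution. Theorem A gives (rc) and an antipode. The elements $e$ and $\Delta^2(1)$ are self-adjoint, so applying the involution to (rc) gives (lc). Theorem B then shows that $A$ is a weak Hopf algebra. The converse is immediate. ∎
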